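\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}

\title{Commuting symmetry operators of arbitrary order\\ for the Dirac equation in Kerr-NUT-(A)dS spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all differential operators, of any order, that commute with the Dirac operator of a Kerr-NUT-(A)dS spacetime of any dimension $n\ge4$ and any signature. Unless the metric has constant curvature, or is four-dimensional, Ricci-flat and half-flat, these operators form a polynomial algebra. It is freely generated by the $n$ first-order operators of Cariglia, Krtou\v{s} and Kubiz\v{n}\'ak [arXiv:1102.4501]. In both excluded cases further operators exist. We also find all operators commuting with the square of the Dirac operator. The main step is a classification of scalar and form-valued Killing tensors of arbitrary rank. In particular, every Killing tensor of the rotating Kerr black hole is a polynomial in the metric, the two Killing vectors and Carter's tensor. The results are local and assume no invariance under the isometries.
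\end{abstract}

\section{Introduction}\label{sc:intro}

A differential operator that commutes with a field operator supplies a quantum number for the solutions of the field equation. Enough such operators can account for a separation of variables. Once they have been found, it remains to decide whether there are any others. The order of a commuting operator is not bounded in advance, so a calculation at fixed order cannot settle this. In this paper we settle it for the Dirac operator of the rotating black holes of Einstein gravity in the Kerr-NUT-(A)dS family \cite{CLP}.

Chandrasekhar separated the Dirac equation in the Kerr geometry \cite{Chandra}, and Carter and McLenaghan traced his separation constant to a first-order operator built from a Killing--Yano (KY) tensor \cite{CM}. First-order commuting operators in four dimensions were classified by McLenaghan and Spindel \cite{MS}. Benn, Charlton and Kress described first-order symmetry operators in all dimensions \cite{BC,BK}, and Oota and Yasui separated the Dirac equation in all Kerr-NUT-(A)dS spacetimes \cite{OY}. Our starting point is the following result of Cariglia, Krtou\v{s} and Kubiz\v{n}\'ak \cite{CKK}, who related it to the separated solution in \cite{CKK2}. Forms act on spinors by Clifford multiplication, and $\pi$ is the degree operator.

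\begin{prop}[First-order operators \cite{CKK}]\label{pr:CKK}
Up to an additive constant, the first-order operators commuting with the Dirac operator $D=e^a\nabla_a$ in $n$ dimensions are the sums $K_f+M_\alpha$, where
\begin{equation}
K_f=X^a\hook f\,\nabla_a+\frac{\pi-1}{2\pi}df\,,\qquad
M_\alpha=e^a\wedge\alpha\,\nabla_a-\frac{n-\pi-1}{2(n-\pi)}\delta\alpha\,,
\end{equation}
$f$ is an odd KY form and $\alpha$ is an even closed conformal Killing--Yano (CCKY) form. In a Kerr-NUT-(A)dS spacetime of dimension $n=2N+\eps$, $\eps\in\{0,1\}$, with principal CCKY 2-form $h$ and Killing 1-forms $\xi^{(j)}$, the $n$ operators
\begin{equation}\label{gens}
M_j=\tfrac1{j!}M_{h^{\wedge j}}\quad(0\le j\le N-1)\,,\qquad
K_j=K_{\xi^{(j)}}\quad(0\le j\le N-1+\eps)
\end{equation}
commute with each other. Here $M_0=D$.
\end{prop}

It is remarked in \cite{CKK}, without proof, that for even $n$ this list contains all first-order commuting operators. Houri and Yasui have since counted the KY and CCKY forms of many metrics in four and five dimensions, including Kerr \cite{HY}. Beyond first order less is known. Second-order symmetry operators can be needed for separability \cite{FK}. They have been characterized by systems of Killing-type equations in two dimensions \cite{FMRS} and in four \cite{MSW,JB}, the massive case being due to Jacobsson and B\"ackdahl \cite{JB}. Classifications of Killing tensors of every rank are available for very symmetric geometries, such as space forms \cite{MSS} and compact Lie groups \cite{Nienhaus}. We know of no classification in all orders for a rotating black hole, either of commuting operators or of Killing tensors.

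We call a Kerr-NUT-(A)dS metric \emph{exceptional} if it has constant curvature, or if $n=4$ and it is Ricci-flat and half-flat. The corresponding parameter values are listed in \eqref{exc}. A Lorentzian metric is exceptional only when its curvature is constant. Our main result is the following.

\begin{prop}[Commuting operators of arbitrary order]\label{pr:main}
Consider a connected open subset of a non-exceptional Kerr-NUT-(A)dS spacetime \eqref{metric}, of any dimension $n\ge4$ and any signature.
\begin{enumerate}
\item[(a)] Every differential operator commuting with $D$ is a polynomial with constant coefficients in the operators \eqref{gens}. The polynomial is unique, and its degree is the order of the operator.
\item[(b)] For odd $n$, every differential operator commuting with $D^2$ commutes with $D$. For even $n$, it is uniquely of the form $S_1+\Gamma S_2$, where $S_1,S_2$ are polynomials in the operators \eqref{gens} and $\Gamma$ is the chirality operator.
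\end{enumerate}
For every exceptional metric, (a) fails already at first order.
\end{prop}

Thus any two operators that commute with $D$ commute with each other, and those of order at most $d$ span a space of dimension $\binom{n+d}{d}$. The result applies to the Kerr and Myers--Perry black holes, with or without a cosmological constant, whenever the mass is non-zero and the rotation parameters are non-zero and distinct in absolute value.

The proof has three steps. i) The principal symbol of a commuting operator is a form-valued Killing tensor. Its components in a parallel frame are integrals of geodesic motion. ii) We continue these integrals into the complex domain. Killing tensors of a given rank span a finite-dimensional space, whereas a new integral would have infinitely many linearly independent branches. A further argument excludes dependence on the Killing coordinates and on the rotation angles of the frame. iii) The symbols that remain are integral over the polynomial ring generated by the symbols of \eqref{gens}, and so belong to it.

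The use of complex monodromy and a small parameter in step ii) is in the tradition of Poincar\'e and Ziglin \cite{Ziglin}. The converse mechanism, in which relations between Abelian integrals give a St\"ackel system extra integrals, was studied by Tsiganov \cite{Tsiganov}. Parallel transport in these spacetimes was first solved in \cite{Marck,CFK}.

The paper is organized as follows. Sec.~\ref{sc:sym} carries out step i). In Sec.~\ref{sc:KT} we classify Killing tensors, and in Sec.~\ref{sc:comm} we prove Prop.~\ref{pr:main}. Sec.~\ref{sc:concl} discusses the scope of the result. App.~\ref{apx:id} lists interpolation identities, and App.~\ref{apx:lem} contains four lemmas on the separated curves.

\section{Symbols of commuting operators and geodesic motion}\label{sc:sym}

\subsection{Kerr-NUT-(A)dS spacetimes}

Let $n=2N+\eps\ge4$. The metric is \cite{CLP}
\begin{equation}\label{metric}
g=\sum_{\mu=1}^N\Bigl[\frac{U_\mu}{X_\mu}dx_\mu^2+\frac{X_\mu}{U_\mu}\Bigl(\sum_{j=0}^{N-1}A_\mu^{(j)}d\psi_j\Bigr)^2\Bigr]
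-\frac{\eps c}{A^{(N)}}\Bigl(\sum_{j=0}^{N}A^{(j)}d\psi_j\Bigr)^2 .
\end{equation}
Here $U_\mu=\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2)$, and $A^{(j)}$, $A_\mu^{(j)}$ are the elementary symmetric polynomials in all the $x_\nu^2$ and in those with $\nu\neq\mu$. The metric functions are
\begin{equation}\label{Xmu}
X_\mu(x)=\sum_{k=\eps}^Nc_kx^{2k}-2b_\mu x^{1-\eps}+\frac{\eps c}{x^2}\,,
\end{equation}
evaluated in \eqref{metric} at $x=x_\mu$. We assume $X_\mu\not\equiv0$, and $c\ne0$ for odd $n$. In the orthonormal coframe $E^\mu,\tilde E^\mu,E^0$ read off from \eqref{metric}, the principal tensor and its derivative are \cite{CKK,Review}
\begin{equation}\label{h}
h=\sum_\mu x_\mu E^\mu\wedge\tilde E^\mu\,,\qquad \nabla_Yh=Y^\flat\wedge\xi\,,\qquad \xi=\xi^{(0)}\,,\quad\xi^{(j)}=(\partial_{\psi_j})^\flat .
\end{equation}
The exceptional metrics are
\begin{equation}\label{exc}
\begin{aligned}
&\text{(E1)}\quad\text{$n$ even and all $b_\mu=0$, or $n$ odd and all $b_\mu$ equal;}\\
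&\text{(E2)}\quad n=4,\quad c_2=0,\quad b_1^2=b_2^2 .
\end{aligned}
\end{equation}
Case (E1) is constant curvature \cite{CLP,Review}. For $n=4$ the Ricci tensor is proportional to $c_2\,g$ and the two halves of the Weyl tensor to $(b_1\pm b_2)/(x_1\pm x_2)^3$ \cite{Plebanski}, so (E2) is the Ricci-flat, half-flat case. Until Sec.~\ref{ssc:exc} we assume only that neither (E1) nor (E2) holds.

We let the coordinates and parameters be complex. The metric is holomorphic on $\Omega_0\times\CC^{N+\eps}$, where $\Omega_0\subset\CC^N$ is defined by $x_\mu X_\mu U_\mu\ne0$ for all $\mu$. The spacetimes of various signatures are its real sections. Operators have smooth complex coefficients and act on irreducible spinors, which have $2^N$ components. Endomorphisms of spinors are identified with inhomogeneous forms for even $n$, and with even forms for odd $n$, in which case the volume form acts as a constant.

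\subsection{Form-valued Killing tensors}

Let $\cV_d$ be the space of form-valued polynomials $\sigma=\sigma^{a_1\dots a_d}p_{a_1}\cdots p_{a_d}$ in the momentum which satisfy
\begin{equation}\label{FKT}
\nabla^{(a}\sigma^{a_1\dots a_d)}=0\,.
\end{equation}
This says that $\sigma$ is parallel along every geodesic. The scalar elements of $\cV_d$ are the Killing tensors of rank $d$.

\begin{prop}[Symbols]\label{pr:symb}
The principal symbol of an operator of order $d$ commuting with $D^2$ lies in $\cV_d$. The space $\cV_d$ is finite-dimensional, and its elements continue holomorphically along every path in $\Omega_0\times\CC^{N+\eps}$.
\end{prop}
\begin{proof}
We have $D^2=\nabla^a\nabla_a+{}$a scalar function. Hence the terms of order $d+1$ in $[D^2,S]$ are $2\nabla^{(a}\sigma^{a_1\dots a_d)}\nabla_a\nabla_{a_1}\cdots\nabla_{a_d}$, which gives \eqref{FKT}.

The rest is the usual prolongation of the Killing equation \cite{Wolf}, with the form indices as spectators. Modulo curvature terms containing fewer derivatives of $\sigma$, the tensor $\nabla^{d+1}\sigma$ is a polynomial of bidegree $(d+1,d)$ in two vectors $q,p$ that is annihilated by $p\cdot\partial_q$. This operator is injective in that bidegree, by the representation theory of $\mathfrak{sl}_2$. So the $d$-jet of $\sigma$ obeys a closed linear first-order system with holomorphic coefficients. Its solutions are determined by their value at one point and continue along every path.
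\end{proof}

The Killing vectors $\partial_{\psi_j}$ act on $\cV_d$ as commuting linear maps. Every element of $\cV_d$ is therefore a finite sum of exponentials times polynomials in the $\psi_j$. Continuation along a loop in $\Omega_0$ also maps the space of germs of solutions to itself. Hence the branches of each coefficient in this sum span a finite-dimensional space.

\subsection{Integrals of geodesic motion}

Put $\psi_j=i\varphi_j$, and let $p_\mu$, $P_j$ be the momenta conjugate to $x_\mu$, $\varphi_j$. Let $\cL$ be the space of even Laurent polynomials
\begin{equation}
L(x)=\sum_{j=0}^{N-1+\eps}L_j\,(-x^2)^{N-1-j}\,,
\end{equation}
and let $\cL_0\subset\cL$ consist of the even polynomials of degree at most $2N-4$. Collect the $P_j$ into $P\in\cL$, and define $\kappa\in\cL$ by
\begin{equation}\label{curves}
y_\mu^2=R_\mu(x_\mu)\,,\qquad y_\mu=X_\mu p_\mu\,,\qquad R_\mu=P^2+X_\mu\kappa\,,
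\end{equation}
together with $\kappa_N=P_N^2/c$ for odd $n$. Then $\kappa_0=g(p,p)$, and
\begin{equation}
I=(\kappa_0,\dots,\kappa_{N-1},P_0,\dots,P_{N-1+\eps})
\end{equation}
are the $n$ known independent integrals of geodesic motion \cite{Page,Review}. By \eqref{curves}, every polynomial in the momenta is uniquely of the form
\begin{equation}\label{decomp}
F=\sum_{J\subset\{1,\dots,N\}}F_J\prod_{\mu\in J}y_\mu\,,\qquad\text{with $F_J$ polynomial in $I$}.
\end{equation}

On a level set of $I$ we use the coordinates $x_\mu,\varphi_j$, and $\partial_\mu$ denotes $\partial/\partial x_\mu$ at fixed $I$. For $k\in\cL$ write $k\cdot\varphi=\sum_jk_j\varphi_j$. By \eqref{id2} and \eqref{id3}, Hamilton's equations for $\kappa_0/2$ give
\begin{equation}\label{flow}
\dot x_\mu=\frac{y_\mu}{U_\mu}\,,\qquad
k\cdot\dot\varphi=-\sum_\mu\frac{\beta^k_\mu(x_\mu)}{U_\mu}\,,\qquad
\beta^k_\mu(x)=\frac{k(x)P(x)}{X_\mu(x)}-\frac{\eps k_NP_N}{c\,x^2}\,.
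\end{equation}

\begin{prop}[Derived integrals]\label{pr:der}
Let $f(x)$ be a local function on a level set with $\dot f=0$. Then $y_\mu\partial_\mu f=a(x_\mu)$ for all $\mu$, where $a\in\cL_0$ has coefficients $a_j$ that again satisfy $\dot a_j=0$. The $a_j$ are linear combinations of the $y_\mu\partial_\mu f$ with rational coefficients regular on $\Omega_0$.
\end{prop}
\begin{proof}
Let $a$ be the even polynomial of degree at most $2N-2$ with $a(x_\mu)=y_\mu\partial_\mu f$. By \eqref{id2}, $a_0=\sum_\mu y_\mu\partial_\mu f/U_\mu=\dot f=0$. So $df=\sum_{j=1}^{N-1}a_j\eta_j$, where $\eta_j=\sum_\mu(-x_\mu^2)^{N-1-j}dx_\mu/y_\mu$. The forms $\eta_j$ are closed and independent, and they annihilate the velocity. Contracting $\sum_j da_j\wedge\eta_j=0$ with the velocity gives $\dot a_j=0$.
\end{proof}

\subsection{Parallel frame}

For generic $I$ the zeros $\pm\lambda_i$ of $\kappa(x)$, $1\le i\le N-1+\eps$, are simple and non-zero. Let $\Lambda$ be the set of these zeros, with $0$ added when $n$ is even. Identify vectors with 1-forms, let $\hat hv=v\hook h$, and put
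\begin{equation}
v_\lambda=(\hat h-i\lambda)^{-1}p\,,\qquad
\chi(\lambda)=\prod_\mu(x_\mu^2-\lambda^2)\,,\qquad
B_\lambda=\sum_\mu\int\frac{\lambda P(\lambda)\,dx_\mu}{(x_\mu^2-\lambda^2)\,y_\mu}\,.
\end{equation}
We choose the constants of integration so that $B_{-\lambda}=-B_\lambda$. The next statement is a form of the solution in \cite{Marck,CFK}.

\begin{prop}[Parallel frame]\label{pr:frame}
At a generic point of phase space the vectors $v_\lambda$, $\lambda\in\Lambda$, form a basis of $p^\perp$. They are eigenvectors, with eigenvalues $i\lambda$, of the projection of $\hat h$ to $p^\perp$. The vectors $\chi(\lambda)^{1/2}e^{B_\lambda}v_\lambda$ are parallel along geodesics.
\end{prop}
\begin{proof}
On the plane of $E^\mu,\tilde E^\mu$ we have $(\hat h-i\lambda)^{-1}=(\hat h+i\lambda)/(\lambda^2-x_\mu^2)$, and on $E^0$ this operator is $i/\lambda$. Using \eqref{comps} and then \eqref{id1}, we find
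\begin{align}
g(v_\lambda,p)&=-i\lambda\,\kappa(\lambda)/\chi(\lambda)\,,\\
g(v_\lambda,\xi)&=\sum_\mu\frac{x_\mu y_\mu+\lambda P(x_\mu)}{U_\mu(\lambda^2-x_\mu^2)}+\frac{\eps P_N}{\lambda A^{(N)}}
=-\frac{\dot\chi(\lambda)}{2\chi(\lambda)}-\frac{\lambda P(\lambda)}{\chi(\lambda)}\,.
\end{align}
So $v_\lambda\perp p$ for $\lambda\in\Lambda$. Since $\hat hv_\lambda=i\lambda v_\lambda+p$, these are $n-1$ eigenvectors of the projection with distinct eigenvalues. By \eqref{h}, $(\nabla_p\hat h)v_\lambda=-g(v_\lambda,\xi)\,p$. Differentiating $(\hat h-i\lambda)v_\lambda=p$ along the geodesic then gives $\nabla_pv_\lambda=g(v_\lambda,\xi)v_\lambda$. Finally, $\dot B_\lambda=\lambda P(\lambda)/\chi(\lambda)$ by \eqref{id1} with $L=1$.
\end{proof}

\section{Killing tensors of arbitrary rank}\label{sc:KT}

\subsection{Pencils of level sets}

A \emph{pencil} is the family of level sets on which $\kappa$ is fixed and
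\begin{equation}
P=tQ+\bar P\,,\qquad Q(x)=\prod_{\nu=1}^{N-1}(x^2-\rho_\nu^2)\,,\qquad t\in\CC\,.
\end{equation}
Here $\bar P\in\cL$, and $\bar P_N^2=c\kappa_N$ for odd $n$. The numbers $\lambda_i$ are constant on a pencil. We call a pencil \emph{generic} if its data $(\kappa_0,\dots,\kappa_{N-1},\bar P,\rho)$ avoid a countable union of proper subvarieties that depends only on the metric. In particular, the numbers $0,\pm\lambda_i,\pm\rho_\nu$ are distinct, and the $\pm\lambda_i,\pm\rho_\nu$ are not zeros of any $X_\mu$. The conclusions of Lemmas~\ref{lm:per} and \ref{lm:sq} are also required. Generic pencils sweep out a dense set of values of $I$. We now fix one.

Let $\Omega\subset\Omega_0$ be the set on which $\kappa(x_\mu)\ne0$ for all $\mu$. Let $\cO$ be the ring of holomorphic germs at a base point that continue along every path in $\Omega$ and whose branches span a finite-dimensional space. It is closed under differentiation and contains the rational functions regular on $\Omega$. Define
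\begin{equation}
\cP=\cO[t,y_1,\dots,y_N]\big/\bigl(y_\mu^2-R_\mu(x_\mu)\bigr)\,.
\end{equation}
The operators $y_\mu\partial_\mu$ and the sign changes $y_\mu\to-y_\mu$ act on $\cP$. On the pencil, each component of an element of $\cV_d$ is a finite sum of exponentials times monomials in $\varphi$, with coefficients in $\cP$.

As a quadratic in $t$, $R_\mu(x_\mu)$ has two simple roots, which are non-constant functions of $x_\mu$ alone. This has two consequences. First, no product of distinct $R_\mu$ is a square, so $\cP$ is an integral domain. Second, a non-zero term of \eqref{decomp} containing $y_\mu$ cannot be independent of $x_\mu$, because its square has a zero of odd order in $t$ that moves with $x_\mu$. In particular, an element of $\cP$ annihilated by all $\partial_\mu$ lies in $\CC[t]$.

\begin{prop}[Invariant integrals]\label{pr:inv}
If $f\in\cP$ and $\dot f=0$, then $f\in\CC[t]$.
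\end{prop}
\begin{proof}
We may assume $b_N\ne b_1$. This is achieved by relabelling and, for even $n$, by the substitution $x_N\to-x_N$, which reverses $b_N$. Put $\tau=1/t$ and choose the branches $\tau y_\mu=Q(x_\mu)+O(\tau)$. Then $f=\sum_{j\ge j_0}\tau^jf_j(x)$, where each $f_j$ is an element of $\cO$ divided by a power of $\prod_\mu Q(x_\mu)$. The $N-1$ closed forms
\begin{equation}
\theta_\nu=\sum_\mu\frac{a_\nu(x_\mu)\,dx_\mu}{\tau y_\mu}\,,\qquad a_\nu(x)=\frac{2\rho_\nu Q(x)}{x^2-\rho_\nu^2}\in\cL_0\,,
\end{equation}
annihilate the velocity. At $\tau=0$ they reduce to $d\log W_\nu$, where $W_\nu=\prod_\mu(x_\mu-\rho_\nu)/(x_\mu+\rho_\nu)$.

Let $\gamma_0$ be the loop on which $x_\nu=\rho_\nu$ for $\nu<N$, while $x_N$ runs once round a small circle centred at $\rho_1$. It lies in $\Omega$, and we move the base point onto it. Near $\gamma_0$ the function $W_\nu$ is $x_\nu-\rho_\nu$ times a unit, so $(W,x_N)$ are coordinates. Let $\gamma$ be a neighbouring loop on which $W$ has a constant small value $W^0$ with non-zero components. By the definition of $W_\nu$, the coordinate $x_1$ winds $-1$ times about $\rho_1$ along $\gamma$, and $x_\nu$ does not wind about $\rho_\nu$ for $1<\nu<N$. No $Q(x_\mu)$ vanishes on $\gamma$, so for small $\tau$ each $\tau y_\mu$ is holomorphic and single-valued near $\gamma$. Therefore
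\begin{equation}\label{periods}
\Pi_\nu(\tau)\equiv\oint_\gamma\theta_\nu=\oint_{\rho_1}a_\nu(x)\Bigl(\frac1{\tau y_N(x)}-\frac1{\tau y_1(x)}\Bigr)dx\,.
\end{equation}
By Lemma~\ref{lm:per}, $\Pi=\tau^q\Pi^*+O(\tau^{q+1})$ with $q\ge2$, and $m\cdot\Pi^*\ne0$ for every non-zero $m\in\ZZ^{N-1}$.

Choose primitives $\ell_\nu=\log W_\nu+O(\tau)$ of the $\theta_\nu$. Cut $\gamma$ open at its initial point. For small $\tau$, the functions $(\ell,x_N)$ are coordinates on a tube around this path whose width is independent of $\tau$. Since $\dot f=0$, throughout the tube we have $f=\Phi(\ell,\tau)$, where $\Phi$ is holomorphic for $\ell$ near $\log W^0$ and has at most a pole at $\tau=0$. Let $T$ be the action on $\cP$ of continuation along $\gamma$. Comparing the two ends of the tube gives
\begin{equation}\label{transl}
Tf=\Phi\bigl(\ell+\Pi(\tau),\tau\bigr)\,.
\end{equation}
The same argument applies to $Tf$, $T^2f$, and so on.

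Suppose that $f\notin\CC[t]$, and let $f_e$ be the first non-constant coefficient of $f$. It is an integral of the flow at $\tau=0$, so it depends on $W$ alone. Near the base point its only poles are on the hyperplanes $W_\nu=0$. Hence it has a Laurent expansion $f_e=\sum_mC_mW^m$, with $C_m\neq0$ for some $m\ne0$. For every $j\ge1$, \eqref{transl} yields
\begin{equation}
(T-1)^jf=\tau^{e+jq}\sum_mC_m\,(m\cdot\Pi^*)^j\,W^m+O(\tau^{e+jq+1})\,.
\end{equation}
None of these leading terms vanishes, and their orders in $\tau$ are distinct. So the functions $(T-1)^jf$ are linearly independent. This contradicts the definition of $\cO$.
\end{proof}

\begin{prop}[Twisted integrals]\label{pr:tw}
Let $k\in\cL$ and $w\in\ZZ^{N-1+\eps}$ be constant, and let $0\ne f\in\cP$. If $f\exp(k\cdot\varphi+\sum_iw_iB_{\lambda_i})$ is constant along geodesics, then $k=0$ and $w=0$.
\end{prop}
\begin{proof}
By \eqref{flow}, the hypothesis says that $f\exp(-\sum_\mu\int\beta_\mu dx_\mu/y_\mu)$ is an integral, where
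\begin{equation}
\beta_\mu(x)=\beta_\mu^k(x)-\sum_i\frac{w_i\lambda_iP(\lambda_i)}{x^2-\lambda_i^2}\,.
\end{equation}
Prop.~\ref{pr:der} gives $y_\mu\partial_\mu f-\beta_\mu(x_\mu)f=a(x_\mu)$, where the coefficients $a_j$ of $a\in\cL_0$ lie in $\cP$ and satisfy the same conservation law as $f$. Let $f^*$ be obtained from $f$ by reversing all the $y_\mu$. It satisfies that law with $\beta_\mu$ replaced by $-\beta_\mu$. So $ff^*\neq0$ and the $a_jf^*$ are integrals, and they lie in $\CC[t]$ by Prop.~\ref{pr:inv}. Hence
\begin{equation}\label{eigen}
y_\mu\partial_\mu f=\bigl(\beta_\mu(x_\mu)+\hat a(x_\mu)\bigr)f\,,
\end{equation}
where $\hat a=a/f\in\cL_0$ has coefficients rational in $t$.

For even $n$ choose $\mu$ with $b_\mu\ne0$, and for odd $n$ let $\mu$ be arbitrary. Multiply the $2^{N-1}$ images of $f$ under sign changes of the $y_\nu$, $\nu\ne\mu$, and fix generic values of these $x_\nu$. The product satisfies \eqref{eigen} with the coefficient multiplied by $2^{N-1}$. By Lemma~\ref{lm:pell} there is a rational number $r$ such that
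\begin{equation}
\beta_\mu+\hat a=r\Bigl(P'-\frac{P\,(X_\mu\kappa)'}{2X_\mu\kappa}\Bigr)\,.
\end{equation}
At $x=\pm\lambda_i$ the left side has residue $\mp w_iP(\lambda_i)/2$, and the right side has residue $-rP(\lambda_i)/2$. Thus $w_i=r=-w_i$, so $w=0$ and $\beta_\mu^k+\hat a=0$.

For even $n$ this reads $kP=-\hat aX_\mu$. The part odd in $x$ gives $\hat a=0$, and so $k=0$. For odd $n$ we subtract the equations for two indices with $b_\mu\ne b_\nu$. This gives $kP(1/X_\mu-1/X_\nu)=0$, and again $k=0$.
\end{proof}

\subsection{The algebra of Killing tensors}

\begin{prop}[Killing tensors]\label{pr:KT}
Every local Killing tensor of a non-exceptional Kerr-NUT-(A)dS metric, of any rank, is a polynomial with constant coefficients in the $n$ integrals $I$.
\end{prop}
\begin{proof}
Let $F$ be a Killing tensor. Suppose that an exponential $e^{k\cdot\varphi}$ with $k\ne0$ occurs in $F$. Applying a suitable polynomial in the $\partial_{\varphi_j}$ produces a non-zero Killing tensor $e^{k\cdot\varphi}f$ with $f$ independent of $\varphi$. It is non-zero on some generic pencil, contrary to Prop.~\ref{pr:tw}. So $F$ is a polynomial in $\varphi$.

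Suppose that $F$ is independent of $\varphi$. By Prop.~\ref{pr:inv}, for a dense set of values of $I$ the terms of \eqref{decomp} with $J\neq\emptyset$ vanish and $F_\emptyset$ is independent of $x$. This then holds for all $I$, and $F\in\CC[I]$.

Otherwise, differentiation produces a Killing tensor $k\cdot\varphi+G$, where $k\ne0$ and $G$ are independent of $\varphi$. The $k_j$ are Killing tensors, so they lie in $\CC[I]$. Applying Prop.~\ref{pr:der} to $G-\sum_\mu\int\beta^k_\mu dx_\mu/y_\mu$ gives
\begin{equation}
y_\mu\partial_\mu G=\beta_\mu^k(x_\mu)+a(x_\mu)\,.
\end{equation}
The coefficients of $a\in\cL_0$ are integrals, polynomial in the momenta and independent of $\varphi$. So they too lie in $\CC[I]$. The coefficient $f=G_{\{\mu\}}$ in \eqref{decomp} therefore satisfies, as a function of $x=x_\mu$,
\begin{equation}\label{lin}
R_\mu f'+\tfrac12R_\mu'f=\beta_\mu^k+a\,.
\end{equation}
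Fix generic values of $I$ and of the other $x_\nu$. By Prop.~\ref{pr:symb}, $f$ continues along every path that avoids $0$, the zeros of $X_\mu$ and the points $\pm x_\nu$. The last of these are regular points of \eqref{lin}, so $f$ continues through them as well. Lemma~\ref{lm:lin} now gives $k=0$ for generic $I$, a contradiction.
\end{proof}

\noindent{\em Remark:} Sergyeyev and Krtou\v{s} constructed mutually commuting scalar operators whose symbols are the integrals $I$, one of them being the wave operator $\nabla^a\nabla_a$ \cite{SK}. Prop.~\ref{pr:KT} and induction on the order show that every scalar operator commuting with $\nabla^a\nabla_a$ is a polynomial in these.

\section{Commuting operators of arbitrary order}\label{sc:comm}

\subsection{The algebra of symbols}

The symbols of the operators \eqref{gens} are $s_j=p\wedge h^{\wedge j}/j!$ and $-iP_j$. For odd $n$ we also define $s_N$ by the same formula. By \eqref{h} and \eqref{comps} it is a constant multiple of $P_N$ times the volume form, so it acts as a constant multiple of $P_N$.

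At a generic point of phase space, Prop.~\ref{pr:frame} splits $p^\perp$ orthogonally into the planes spanned by $v_{\pm\lambda_i}$ and, for even $n$, the line of $v_0$. The projection of $h$ to $p^\perp$ is $\sum_i\lambda_i\omega_i$, where $\omega_i$ is a 2-form in the $i$-th plane with Clifford square $-1$. Hence
\begin{equation}\label{sz}
s(z)\equiv\sum_jz^js_j=p\prod_i(1+z\lambda_i\omega_i)\,,\qquad
s(z)s(-z)=\kappa_0\prod_i(1+z^2\lambda_i^2)=\sum_j\kappa_jz^{2j}\,.
\end{equation}
Let $\cC$ be the algebra of spinor endomorphisms generated by $p$ and the $\omega_i$. It is commutative and semisimple of dimension $2^N$, so it is the full diagonal algebra in some basis of spinors. The eigenvalues of $s(z)$ on the basis spinors are $2^N$ distinct polynomials of the form $\pm\sqrt{\kappa_0}\prod_i(1\pm iz\lambda_i)$. Therefore a suitable constant linear combination $s_*$ of $s_0,\dots,s_{N-1}$ has simple spectrum at generic points.

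Let $\cR$ be the ring generated by $s_0,\dots,s_{N-1}$ and the $P_j$. By \eqref{sz} it contains $\CC[I]$. The joint eigenvalues of its $n$ generators determine the $n$ independent functions $I$, so they fill an open subset of $\CC^n$. Thus $\cR$ is a polynomial ring in these generators.

\begin{prop}[Form-valued Killing tensors]\label{pr:FKT}
Every $\sigma\in\cV_d$ lies in $\cR$ for odd $n$, and in $\cR\oplus\Gamma\cR$ for even $n$.
\end{prop}
\begin{proof}
We first show that $\sigma$ takes values in $\cC$ for odd $n$, and in $\cC\oplus\Gamma\cC$ for even $n$. Consider a component of $\sigma$, obtained by evaluating it on the $v_\lambda$ with $\lambda$ in a subset $\Lambda'\subset\Lambda$, and possibly on $p$. Let $w_i$ be $+1$ if $\Lambda'$ contains $\lambda_i$ but not $-\lambda_i$, let it be $-1$ in the opposite case, and let it be $0$ otherwise.

Suppose that $w\ne0$ and that this component is non-zero on a generic pencil. After applying a polynomial in the $\partial_{\varphi_j}$ to $\sigma$, we may assume that it equals $e^{k\cdot\varphi}f$ with $0\ne f\in\cP$. By Prop.~\ref{pr:frame}, the function
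\begin{equation}
f^2\prod_{\lambda\in\Lambda'}\chi(\lambda)\;\exp\Bigl(2k\cdot\varphi+2\sum_iw_iB_{\lambda_i}\Bigr)
\end{equation}
is constant along geodesics. This contradicts Prop.~\ref{pr:tw}. By density, all components with $w\ne0$ vanish at every generic point. So $\sigma$ is pointwise a combination of products of $p$, the $\omega_i$ and, for even $n$, $v_0$. In the even case $\Gamma$ is proportional to $p\,v_0\prod_i\omega_i$, and the claim follows.

Next suppose that $\sigma$ takes values in $\cC$. At generic points $\sigma=\sum_{a=0}^{2^N-1}\phi_as_*^a$, where the scalars $\phi_a$ solve
\begin{equation}
\sum_a\phi_a\tr s_*^{a+b}=\tr(\sigma s_*^b)\,,\qquad 0\le b<2^N .
\end{equation}
Traces of products of form-valued Killing tensors are Killing tensors, so they lie in $\CC[I]$ by Prop.~\ref{pr:KT}. The determinant of this system is the discriminant $\delta$ of $s_*$, a non-zero element of $\CC[I]$. Hence $\delta\sigma=\Xi$ for some $\Xi\in\cR$. The characteristic polynomial of $\sigma$ also has coefficients in $\CC[I]$. By the Cayley--Hamilton theorem, the element $\Xi/\delta$ of the fraction field of $\cR$ is integral over $\cR$. A polynomial ring is integrally closed, so $\Xi/\delta\in\cR$ and $\sigma\in\cR$. This completes the proof for odd $n$.

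For even $n$ write $\sigma=\sigma_1+\Gamma\sigma_2$ pointwise, with $\sigma_1,\sigma_2\in\cC$. Since $\Gamma$ anticommutes with the $s_j$, we have $s_j\sigma_1=\frac12(s_j\sigma+\sigma s_j)$. This is a form-valued Killing tensor with values in $\cC$, so it equals some $\Xi_j\in\cR$. From $s_1\Xi_0=s_0\Xi_1$ it follows that $s_0$ divides $\Xi_0$. As $s_0=p$ is generically invertible, $\sigma_1\in\cR$. Then $\sigma_2$ is also a form-valued Killing tensor with values in $\cC$, and $\sigma_2\in\cR$.
\end{proof}

\subsection{From symbols to operators}

\begin{proof}[Proof of Prop.~\ref{pr:main}(a),(b)]
Let $S$ have order $d$ and commute with $D^2$. By Props.~\ref{pr:symb} and \ref{pr:FKT} its symbol is $\Xi_1+\Gamma\Xi_2$, with $\Xi_1,\Xi_2\in\cR$ homogeneous of degree $d$ and with $\Xi_2$ absent for odd $n$. This holds near one point, and hence on the whole connected open set by analyticity. Substitute the commuting operators \eqref{gens} for their symbols in this expression. The resulting operator commutes with $D^2$ and has the same symbol as $S$. Subtracting it lowers the order. By induction $S=S_1+\Gamma S_2$, with $S_1,S_2$ polynomials of degree at most $d$ in the operators \eqref{gens}.

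Uniqueness, and the equality of degree and order, follow because $\cR$ is a polynomial ring and $\cR\cap\Gamma\cR=0$. This proves (b), and also (a) for odd $n$. For even $n$ we have $[D,S]=-2\Gamma DS_2$, which vanishes only if $S_2=0$.
\end{proof}

\noindent{\em Remark:} For even $n$ the same argument shows that the operators anticommuting with $D$ are exactly the $\Gamma S_2$. For odd $n$ there are none except zero. The second commuting set given in \cite{CKK} for odd $n$ is built from the KY forms $*h^{\wedge j}$. On irreducible spinors these operators are constant multiples of the $M_j$.

\subsection{Exceptional metrics}\label{ssc:exc}

\begin{proof}[Proof of the last assertion of Prop.~\ref{pr:main}]
The symbols of the operators \eqref{gens} are algebraically independent for every metric \eqref{metric}, since that argument did not use \eqref{exc}. So a polynomial in these operators that has order one is linear. In case (E1) there are locally $n(n+1)/2>n$ independent Killing vectors. Each gives a commuting operator by Prop.~\ref{pr:CKK}. In case (E2) one of the two bundles of (anti-)self-dual 2-forms is flat, so locally there are three independent parallel 2-forms $\alpha$. The operators $M_\alpha$ commute with $D$ and have independent 3-form symbols $p\wedge\alpha$. Among the operators \eqref{gens}, only $M_1$ has a 3-form symbol.
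\end{proof}

\section{Discussion and Conclusions}\label{sc:concl}

We have shown that the complete set of commuting operators found in \cite{CKK} generates every operator that commutes with the Dirac operator, and we have identified exactly the Kerr-NUT-(A)dS metrics for which this fails. The separation constants of the Dirac equation \cite{OY,CKK2} thus determine the eigenvalue of every commuting differential operator. In particular, the second-order separability of the kind found in \cite{FK} brings no new commuting operators to these backgrounds. For geodesic motion, Prop.~\ref{pr:KT} excludes any further integral polynomial in the momenta, including integrals that depend explicitly on time or on the azimuthal angles.

The obstruction is the period \eqref{periods}, which measures the difference between two of the curves \eqref{curves}. For $n\ge5$ it appears at first order in the mass and NUT parameters. For $n=4$ the first-order term vanishes identically. The next term vanishes for both relative signs of $x_1$ and $x_2$ precisely in the cases (E1) and (E2).

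Three extensions are not covered. Black holes with equal or vanishing rotation parameters are limits that are not of the form \eqref{metric}, and they have more isometries. Symmetry operators that only satisfy $DS=RD$ have symbols constrained on the null cone alone, so they need a different argument. Finally, one may allow arbitrary functions $X_\mu$, for which the operators \eqref{gens} still commute. New exceptions then arise. For even $n$ and $X_\mu=C_\mu x^{2N}$, with any non-zero constants $C_\mu$, the vector $\sum_\mu x_\mu\partial_{x_\mu}-\sum_j(2j+1)\psi_j\partial_{\psi_j}$ is an additional Killing vector.

\appendix

\section{Interpolation identities}\label{apx:id}

For $L\in\cL$, partial fractions in $\lambda^2$ give
\begin{equation}\label{id1}
\frac{L(\lambda)}{\chi(\lambda)}=\sum_\mu\frac{L(x_\mu)}{U_\mu(x_\mu^2-\lambda^2)}-\frac{\eps L_N}{A^{(N)}\lambda^2}\,.
\end{equation}
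Multiplying by $\chi(\lambda)$ and comparing coefficients, with $A_\mu^{(N)}=0$, we get
\begin{equation}\label{id2}
L_j=\sum_\mu\frac{A_\mu^{(j)}L(x_\mu)}{U_\mu}+\frac{\eps A^{(j)}L_N}{A^{(N)}}\,.
\end{equation}
For odd $n$, the case $j=0$, $L=x^{-2}$ is
\begin{equation}\label{id3}
\frac1{A^{(N)}}=\sum_\mu\frac1{x_\mu^2U_\mu}\,.
\end{equation}
Put $\Sigma=-c/A^{(N)}$, so that $E^0=\sqrt\Sigma\sum_jA^{(j)}d\psi_j$. Applying \eqref{id2} to $L=P$ gives the frame components of the momentum, and \eqref{metric} gives those of $\xi$:
\begin{equation}\label{comps}
p=\sum_\mu\frac{y_\mu E^\mu-iP(x_\mu)\tilde E^\mu}{\sqrt{X_\mu U_\mu}}-\frac{i\eps P_N}{\sqrt\Sigma\,A^{(N)}}E^0\,,\qquad
\xi=\sum_\mu\sqrt{\frac{X_\mu}{U_\mu}}\,\tilde E^\mu+\eps\sqrt\Sigma\,E^0 .
\end{equation}

\section{Results for the separated curves}\label{apx:lem}

Throughout this appendix the metric is non-exceptional, $u=x^2$, and a prime denotes $d/dx$.

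\begin{lemma}\label{lm:per}
Let $b_N\ne b_1$. For a generic pencil the periods \eqref{periods} satisfy $\Pi=\tau^q\Pi^*+O(\tau^{q+1})$, where $q=2$ for $n\ge5$ and $q=4$ for $n=4$. Moreover $m\cdot\Pi^*\ne0$ for all non-zero $m\in\ZZ^{N-1}$.
\end{lemma}
\begin{proof}
Expanding the square roots gives
\begin{equation}\label{series}
\Pi_\nu=\sum_{j\ge1}\binom{-1/2}{j}\tau^{2j}\oint_{\rho_1}\frac{a_\nu\,(X_N^j-X_1^j)\,\kappa^j}{(Q+\tau\bar P)^{2j+1}}\,dx\,.
\end{equation}
Put $\Delta=X_N-X_1\not\equiv0$. There are countably many $m$, so it suffices to show that each $m\cdot\Pi^*$ is a non-zero rational function of $\kappa$ and $\rho$.

For $n\ge5$ we have
\begin{equation}
m\cdot\Pi^*=-\frac12\oint_{\rho_1}\frac{\Theta_m\Delta}{Q^2}\,\kappa\,dx\,,\qquad
\Theta_m=\sum_\nu\frac{2m_\nu\rho_\nu}{x^2-\rho_\nu^2}\,.
\end{equation}
The function $\Theta_m\Delta/Q^2$ has a pole of order at most three at $\rho_1$. Since $\dim\cL\ge3$, the 2-jet of $\kappa$ at $\rho_1$ is arbitrary. If the integral vanishes for all $\kappa$, there is therefore no pole. For generic $\rho$ we have $\Delta(\rho_1)\neq0$, so $\Theta_m$ is regular and zero at $\rho_1$. This gives $m_1=0$ and $\sum_{\nu>1}m_\nu\rho_\nu/(\rho_1^2-\rho_\nu^2)=0$, which for generic $\rho$ forces $m=0$.

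For $n=4$ there is a single period, $a_1=2\rho_1$, and $\Delta\,dx=(b_1-b_2)\,du$. Both $\kappa$ and $Q+\tau\bar P$ are linear in $u$, so the term $j=1$ of \eqref{series} vanishes for all $\tau$. The term $j=2$ shows that $\Pi^*$ is a non-zero constant times
\begin{equation}
\rho_1(b_1-b_2)\,\partial_u^4\bigl[(X_1+X_2)\kappa^2\bigr]\Big|_{u=\rho_1^2}\,.
\end{equation}
For $\kappa=u-\rho_1^2$ the derivative equals $48c_2+6(b_1+b_2)\rho_1^{-3}$. This vanishes identically only if $c_2=0$ and $b_1=-b_2$, which is case (E2).
\end{proof}

\begin{lemma}\label{lm:sq}
Let $n$ be odd, or let $n$ be even and $b_\mu\ne0$. On a generic pencil there is no $t$ for which $R_\mu$ is the square of a rational function of $x$.
\end{lemma}
\begin{proof}
Fix $\kappa\neq0$, and for odd $n$ also $P_N\ne0$. The possible $P$ form an affine space of dimension $N\ge2$, and a generic line in it misses any given finite set. So it is enough to show that $P^2+Z$, where $Z=X_\mu\kappa$, is a square for only finitely many $P$.

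If $P^2+Z=Y^2$, then $Y$ is a Laurent polynomial and $(Y+P)(Y-P)=Z$. The pole orders of these factors at $0$ and $\infty$ are bounded in terms of $N$. Hence $2P=rZ_1-r^{-1}Z_2$, where $r\in\CC^*$ and $Z=Z_1Z_2$ is one of finitely many factorizations. For odd $n$, the prescribed non-zero coefficient of $x^{-2}$ in $P$ allows at most two values of $r$. For even $n$, if $rZ_1-r^{-1}Z_2$ is even for two values of $r^2$, then $Z_1$ and $Z_2$ are even. This is impossible because $X_\mu$ is not even.
\end{proof}

The next lemma uses the link between logarithmic integrals and the polynomial Pell equation, which goes back to Abel. Here the Pell equation is taken in the parameter $t$.

\begin{lemma}\label{lm:pell}
Let $\mu$ and the pencil be as in Lemma~\ref{lm:sq}, and put $Z=X_\mu\kappa$ and $y^2=R=P^2+Z$. Let $\Phi=\Phi_0+\Phi_1y\ne0$, where $\Phi_0,\Phi_1$ are polynomials in $t$ whose coefficients are germs in $x$ that continue holomorphically along every path avoiding a finite set. If $y\Phi'=\eta\Phi$ with $\eta$ rational in $x$ and $t$, then
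\begin{equation}
\eta=m\Bigl(P'-\frac{PZ'}{2Z}\Bigr)\qquad\text{for some }m\in\ZZ\,.
\end{equation}
\end{lemma}
\begin{proof}
Dividing by factors $t-t_0$, we may assume that $\Phi_0$ and $\Phi_1$ do not both vanish identically in $x$ for any value of $t$. The conjugate $\Phi^*=\Phi_0-\Phi_1y$ satisfies the equation with $-\eta$. Hence $\Phi\Phi^*=\Phi_0^2-\Phi_1^2R$ is a non-zero polynomial $C(t)$ independent of $x$.

Let $\tilde\Phi$ be obtained by continuing the coefficients of $\Phi$ along a loop. It satisfies the same equation as $\Phi$, so $\tilde\Phi\Phi^*$ is independent of $x$. The part of this product that is odd in $y$ must then vanish, as noted before Prop.~\ref{pr:inv}. Thus $\tilde\Phi_0\Phi_1=\Phi_0\tilde\Phi_1$.

Suppose that $C(t_0)=0$. Then $\Phi_1\not\equiv0$ at $t_0$, and $\Phi_0/\Phi_1$ is a single-valued meromorphic square root of $R|_{t=t_0}$ outside a finite set. So $R|_{t=t_0}$ is the square of a rational function, contrary to Lemma~\ref{lm:sq}. Therefore $C$ is a non-zero constant.

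Put $z=y+P$, so that $y-P=Z/z$. Over the field of meromorphic germs in $x$, the polynomials in $t$ and $y$ are exactly the Laurent polynomials in $z$. We have shown that $\Phi$ is a unit of this ring, so $\Phi=\gamma(x)z^m$ with $\gamma^2(-Z)^m=C$. Differentiating at fixed $t$ gives $yz'/z=P'+Z'(y-P)/(2Z)$ and $\gamma'/\gamma=-mZ'/(2Z)$. The formula for $\eta$ follows.
\end{proof}

The last lemma is modelled on the familiar fact that the periods of a quadratic differential determine it locally up to a change of coordinate. The proof below is direct.

\begin{lemma}\label{lm:lin}
Let $I$ be generic, $k\in\cL$ and $a\in\cL_0$. Suppose that for each $\mu$ equation \eqref{lin} has a solution $f$ that continues holomorphically along every path avoiding $0$ and the zeros of $X_\mu$. Then $k=0$.
\end{lemma}
\begin{proof}
We drop the index $\mu$ where possible. Equation \eqref{lin} reads $(fy)'=(\beta^k+a)/y$. Two solutions differ by a constant multiple of $1/y$. For generic $I$ the function $R$ has a zero away from $0$ and from the zeros of $X$, and $1/y$ is singular there. So the solution with the stated continuation property is unique. In particular $f$ is single-valued. For odd $n$ it is also odd, because $-f(-x)$ is another such solution.

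Put $\zeta=Xf$. We estimate it by integrating $(fy)'$.
\begin{itemize}
\item At a zero $x_0$ of $X$ we have $y^2=P^2\ne0$, and $\zeta=O\bigl(|x-x_0|\,\bigl|\log|x-x_0|\bigr|\bigr)$. So $\zeta$ is holomorphic at $x_0$ and vanishes there.
\item For even $n$, the point $0$ is either a zero of $X$ or a regular point of \eqref{lin}. For odd $n$, the relation $\kappa_N=P_N^2/c$ cancels the term $x^{-4}$ in $R$, and generically $R$ has a double pole at $0$. Also $\beta^k=O(1)$ there. Hence $fy=O(1)$ and $\zeta=O(1/x)$.
\item At infinity let $\deg X=l\le2N$, so that $\deg R=2e$ with $2e=\max(4N-4,\,l+2N-2)$. The right side of \eqref{lin} is $O(|x|^{4N-4-l}+|x|^{2N-4})$. Hence $\zeta=O(|x|^{l-e})+O(|x|\log|x|)$, and $l-e\le1$.
\end{itemize}
It follows that $\zeta=\alpha x+\tilde\alpha x^{-\eps}$ with constants $\alpha,\tilde\alpha$, and that $\zeta$ vanishes at every zero of $X$.

Put $\tilde a=a-\eps k_NP_N/(cu)$. Multiplying \eqref{lin} by $X$ gives $P\mathsf A+X\mathsf B=0$, where
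\begin{equation}
\mathsf A=\zeta'P+\zeta P'-\frac{\zeta X'}{X}P-k\,,\qquad
\mathsf B=\zeta'\kappa+\frac12\zeta\kappa'-\frac{\zeta X'}{2X}\kappa-\tilde a\,.
\end{equation}
These are Laurent polynomials, with $\deg\mathsf B\le\deg P$. Since $P$ and $X$ have no common zero,
\begin{equation}\label{AB}
\mathsf B=\vartheta P\,,\qquad\mathsf A=-\vartheta X\,,\qquad\vartheta=\vartheta_0+\eps\vartheta_1/u\,,
\end{equation}
with constants $\vartheta_0,\vartheta_1$.

\emph{Even $n$.} Choose $\mu$ with $b_\mu\ne0$. If $\zeta=0$, then $k=\vartheta X$. As $k$ is even and $X$ is not, $k=0$. If $\zeta\ne0$, then $\zeta=\alpha(x-x_0)$ and $X$ is a multiple of $(x-x_0)^l$. In that case
\begin{equation}
\mathsf B=\alpha\bigl[(1-l/2)\kappa+\tfrac12(x-x_0)\kappa'\bigr]-a\,.
\end{equation}
This is even by \eqref{AB}, so $x_0=0$, and hence $X=-2b_\mu x$ and $l=1$. Now $\mathsf A=\alpha xP'-k$ is even while $X$ is odd, so $\vartheta=0$. The leading coefficient of $\mathsf B$ then gives $\alpha(N-\frac12)\kappa_0=0$, a contradiction.

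\emph{Odd $n$.} Let $r$ be the degree of $uX$ as a polynomial in $u$. If $\zeta\neq0$ and $r>0$, then $uX$ is a multiple of $(\alpha u+\tilde\alpha)^r$. So in every case $\zeta X'/X=2(r-1)\alpha-2\tilde\alpha/u$, and
\begin{equation}
\mathsf B=(2-r)\alpha\kappa+(\alpha u+\tilde\alpha)\partial_u\kappa-\tilde a\,.
\end{equation}
The coefficients of $u^{N-1}$ and $u^{-2}$ in $\mathsf B=\vartheta P$ give
\begin{equation}\label{theta}
\vartheta_0=(N+1-r)\,\alpha\,\kappa_0/P_0\,,\qquad\vartheta_1=-\tilde\alpha P_N/c\,.
\end{equation}
The equation $\mathsf A=-\vartheta X$ becomes
\begin{equation}\label{keq}
k=\bigl((3-2r)\alpha+\tilde\alpha/u\bigr)P+2(\alpha u+\tilde\alpha)\partial_uP+\vartheta X\,.
\end{equation}

Take two indices, say $1$ and $2$, with $b_1\ne b_2$, and equate the two expressions \eqref{keq}. With \eqref{theta}, this is a homogeneous linear system for $(\zeta_1,\zeta_2)$, where $\zeta_\mu$ ranges over the functions $\alpha_\mu x+\tilde\alpha_\mu/x$ vanishing at the zeros of $X_\mu$. Its coefficients are rational in $I$ and regular where $P_0\ne0$. To show that it has only the trivial solution for generic $I$, it suffices to check one value of $I$.

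Take $\kappa_0=P_N=0$ and $P_0P_{N-1}\ne0$, so that $\vartheta=0$ for both indices. The coefficient of $1/u$ gives $\tilde\alpha_1=\tilde\alpha_2$. The coefficients of $u^0$ and $u^{N-1}$ then give $\alpha_1=\alpha_2$ and $(r_1-r_2)\alpha_1=0$. Thus $\zeta_1=\zeta_2$ and $\zeta_1(X_1'/X_1-X_2'/X_2)=0$. Since $X_1/X_2$ is not constant, $\zeta_1=\zeta_2=0$. For generic $I$ we conclude that $\zeta_1=0$, and then $k=0$ by \eqref{theta} and \eqref{keq}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CLP} W.~Chen, H.~L\"u and C.~N.~Pope, \emph{General Kerr-NUT-AdS metrics in all dimensions}, Class. Quant. Grav. \textbf{23} (2006) 5323, hep-th/0604125.
\bibitem{Chandra} S.~Chandrasekhar, \emph{The solution of Dirac's equation in Kerr geometry}, Proc. Roy. Soc. Lond. A \textbf{349} (1976) 571.
\bibitem{CM} B.~Carter and R.~G.~McLenaghan, \emph{Generalized total angular momentum operator for the Dirac equation in curved space-time}, Phys. Rev. D \textbf{19} (1979) 1093.
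\bibitem{MS} R.~G.~McLenaghan and P.~Spindel, \emph{Quantum numbers for Dirac spinor fields on a curved space-time}, Phys. Rev. D \textbf{20} (1979) 409.
\bibitem{BC} I.~M.~Benn and P.~Charlton, \emph{Dirac symmetry operators from conformal Killing--Yano tensors}, Class. Quant. Grav. \textbf{14} (1997) 1037.
\bibitem{BK} I.~M.~Benn and J.~M.~Kress, \emph{First-order Dirac symmetry operators}, Class. Quant. Grav. \textbf{21} (2004) 427.
\bibitem{OY} T.~Oota and Y.~Yasui, \emph{Separability of Dirac equation in higher dimensional Kerr-NUT-de Sitter spacetime}, Phys. Lett. B \textbf{659} (2008) 688, arXiv:0711.0078.
\bibitem{CKK} M.~Cariglia, P.~Krtou\v{s} and D.~Kubiz\v{n}\'ak, \emph{Commuting symmetry operators of the Dirac equation, Killing--Yano and Schouten--Nijenhuis brackets}, arXiv:1102.4501.
\bibitem{CKK2} M.~Cariglia, P.~Krtou\v{s} and D.~Kubiz\v{n}\'ak, \emph{Dirac equation in Kerr-NUT-(A)dS spacetimes: intrinsic characterization of separability in all dimensions}, arXiv:1104.4123.
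\bibitem{HY} T.~Houri and Y.~Yasui, \emph{A simple test for spacetime symmetry}, arXiv:1410.1023.
\bibitem{FK} M.~Fels and N.~Kamran, \emph{Non-factorizable separable systems and higher-order symmetries of the Dirac operator}, Proc. Roy. Soc. Lond. A \textbf{428} (1990) 229.
\bibitem{FMRS} L.~Fatibene, R.~G.~McLenaghan, G.~Rastelli and S.~N.~Smith, \emph{Symmetry operators for Dirac's equation on two-dimensional spin manifolds}, arXiv:0812.2269.
\bibitem{MSW} R.~G.~McLenaghan, S.~N.~Smith and D.~M.~Walker, \emph{Symmetry operators for spin-1/2 relativistic wave equations on curved space-time}, Proc. Roy. Soc. Lond. A \textbf{456} (2000) 2629.
\bibitem{JB} S.~Jacobsson and T.~B\"ackdahl, \emph{Second order symmetry operators for the massive Dirac equation}, arXiv:2210.05216.
\bibitem{MSS} J.-P.~Michel, P.~Somberg and J.~\v{S}ilhan, \emph{Prolongation of symmetric Killing tensors and commuting symmetries of the Laplace operator}, Rocky Mountain J. Math. \textbf{47} (2017) 587, arXiv:1403.7226.
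\bibitem{Nienhaus} J.~Nienhaus, \emph{Hidden symmetries of Lie groups}, arXiv:2612.28311.
\bibitem{Ziglin} S.~L.~Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. \textbf{16} (1982) 181.
\bibitem{Tsiganov} A.~V.~Tsiganov, \emph{On maximally superintegrable systems}, arXiv:0711.2225.
\bibitem{Marck} J.-A.~Marck, \emph{Solution to the equations of parallel transport in Kerr geometry; tidal tensor}, Proc. Roy. Soc. Lond. A \textbf{385} (1983) 431.
\bibitem{CFK} P.~Connell, V.~P.~Frolov and D.~Kubiz\v{n}\'ak, \emph{Solving parallel transport equations in the higher-dimensional Kerr-NUT-(A)dS spacetimes}, Phys. Rev. D \textbf{78} (2008) 024042.
\bibitem{Review} V.~P.~Frolov, P.~Krtou\v{s} and D.~Kubiz\v{n}\'ak, \emph{Black holes, hidden symmetries, and complete integrability}, Living Rev. Rel. \textbf{20} (2017) 6, arXiv:1705.05482.
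\bibitem{Plebanski} J.~F.~Pleba\'nski, \emph{A class of solutions of Einstein--Maxwell equations}, Annals Phys. \textbf{90} (1975) 196.
\bibitem{Wolf} T.~Wolf, \emph{Structural equations for Killing tensors of arbitrary rank}, Comput. Phys. Commun. \textbf{115} (1998) 316.
\bibitem{Page} D.~N.~Page, D.~Kubiz\v{n}\'ak, M.~Vasudevan and P.~Krtou\v{s}, \emph{Complete integrability of geodesic motion in general Kerr-NUT-AdS spacetimes}, Phys. Rev. Lett. \textbf{98} (2007) 061102, hep-th/0611083.
\bibitem{SK} A.~Sergyeyev and P.~Krtou\v{s}, \emph{Complete set of commuting symmetry operators for the Klein--Gordon equation in generalized higher-dimensional Kerr-NUT-(A)dS spacetimes}, Phys. Rev. D \textbf{77} (2008) 044033.
\end{thebibliography}

\end{document}
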